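\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\haus{\mathcal{H}^1}
\def\leb{\mathcal{L}^2}
\def\eps{\varepsilon}
\def\Cper{C_{\rm per}}
\def\comp{\subset\subset}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\def\step#1#2{\par\smallskip\noindent\underline{\it Step~#1.}\ \emph{#2}\par\noindent}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title[Sharp Steiner regularity for planar clusters]{On the sharp Steiner regularity of planar minimizing clusters with double density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study planar clusters which minimize a weighted perimeter for given weighted volumes. Franceschi, Pratelli and Stefani showed that, under a volume growth condition and an $\eps-\eps^\beta$ property, they are bounded by ${\rm C}^{1,\gamma}$ arcs meeting in threes at $120^\circ$. We find the best possible $\gamma$, which is always larger than theirs. We also give sharp conditions involving only the densities. If the volume density is locally bounded, a $1/2$-Dini perimeter density is enough. If the perimeter density is $\alpha$-H\"older and the volume density is allowed to blow up on a thin set, the critical growth exponent is $(4-\alpha)/(2+\alpha)$. Optimality is shown by explicit isoperimetric sets, including corners and spirals.
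\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the regularity of planar isoperimetric clusters when area and length are measured with two different weights. The data are a l.s.c.\ and locally integrable function $g:\R^2\to(0,+\infty]$ and a continuous function $h:\R^2\to(0,+\infty)$. For a set $E$ of locally finite perimeter, with reduced boundary $\partial^*E$, we write
\[
|E|=\int_E g\,dx\,,\qquad P(E)=\int_{\partial^*E}h\,d\haus\,,
\]
and we keep the symbol $\leb$ for the Euclidean area.

An \emph{$m$-cluster} $\E$ consists of essentially disjoint sets $E_1,\dots,E_m$ of finite volume and perimeter. These sets and $E_0=\R^2\setminus\bigcup_{i\ge1}E_i$ are its \emph{chambers}. We put
\[
|\E|=(|E_1|,\dots,|E_m|)\,,\qquad \partial^*\E=\bigcup_{i=1}^m\partial^*E_i\,,\qquad P(\E)=\int_{\partial^*\E}h\,d\haus\,.
\]
The cluster is \emph{minimal} if $P(\E)\le P(\F)$ whenever $|\F|=|\E|$; for $m=1$ one speaks of an \emph{isoperimetric set}. The $m+1$ chambers of a minimal cluster are always understood to have positive measure. For $g\equiv h\equiv1$ it is classical that minimal clusters are bounded by smooth arcs which meet in threes with equal angles, see~\cite{M94,Mag}. Franceschi, Pratelli and Stefani extended this picture to rough densities in~\cite{FPS}, and treated anisotropic densities in~\cite{FPS2}. We recall the notions which they use.

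\begin{defn}[Growth condition and $\eps-\eps^\beta$ property]
The \emph{local $\eta$-growth condition}, with $\eta\geq1$, holds in an open set $\Omega$ (by default, $\Omega=\R^2$) if for each compact $K\subseteq\Omega$ there are $C,r_0>0$ such that $|B(x,r)|\le Cr^\eta$ for $x\in K$ and $r<r_0$.

A cluster $\E$ has the \emph{$\eps-\eps^\beta$ property}, with $0<\beta\le1$, if there are $\bar\eps,R,C>0$ such that, given $x\in\R^2$ and $\eps\in\R^m$ with $|\eps|\le\bar\eps$, some cluster $\F$ satisfies
\begin{equation}\label{eeb}
\F\Delta\E\comp\R^2\setminus B(x,R)\,,\qquad|\F|=|\E|+\eps\,,\qquad P(\F)\le P(\E)+C|\eps|^\beta\,.
\end{equation}
We denote by $\Cper[t]$ the infimum of the constants $C>0$ which work for all $|\eps|\le t$.
\end{defn}

Since $g$ is locally bounded away from zero, one necessarily has $\eta\le2$.

\begin{defn}[Steiner property]
A cluster $\E$ has the \emph{Steiner property} if the closure of $\partial^*\E$ consists, near each of its points, either of one ${\rm C}^1$ arc passing through the point, or of three ${\rm C}^1$ arcs leaving the point at mutual angles of $120^\circ$.
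\end{defn}

\begin{defn}[Dini property]
A non-decreasing function $\varphi\ge0$ is \emph{$p$-Dini} if $\varphi(t)^p/t$ is integrable near $0$, and \emph{Dini} if this holds with $p=1$. The density $h$ is \emph{locally $p$-Dini continuous} if its modulus of continuity on each ball is $p$-Dini.
\end{defn}

The main theorem of~\cite{FPS} assumes that $h$ is locally $1/2$-Dini continuous and that the local $\eta$-growth condition and the $\eps-\eps^\beta$ property hold. It gives the Steiner property if $\eta\beta>1$, or if $\eta\beta=1$ and $\Cper$ is $1/2$-Dini. If $\eta\beta>1$ and $h$ is locally $\alpha$-H\"older, it gives ${\rm C}^{1,\gamma}$ arcs with $\gamma=\frac12\min\{\eta\beta-1,\alpha\}$. For locally bounded $g$, the $\eps-\eps^\beta$ property is known with $\beta=1/(2-\alpha)$, see~\cite{CP,PS} for sets and~\cite{PSc} for clusters. For such $g$, the results of~\cite{FPS} thus yield the exponent $\alpha/(4-2\alpha)$ if $h$ is $\alpha$-H\"older, and the Steiner property if $h$ is $1/4$-Dini continuous.

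More is known for a single set. Cinti and Pratelli~\cite{CP2} obtained the exponent $\alpha/(3-2\alpha)$ in the plane when $g=h$. Beck, Cinti and Seis~\cite{BCS} reached $\alpha/(2-\alpha)$ in every dimension, outside the usual singular set, provided that $g$ is H\"older continuous too. They expect this last assumption to be unnecessary.

Our results are expressed through the numbers
\[
\beta_\alpha=\frac{2+\alpha}{4-\alpha}\,,\qquad\gamma(\eta,\beta)=\frac{\eta\beta-1}{2+\beta-\eta\beta}\,,
\]
where $0<\alpha\le1$ and $\eta\beta\geq1$. Notice that $\gamma(\eta,\beta)$ increases with both variables, and that $\gamma(2,\beta_\alpha)=\alpha/(2-\alpha)$. The first result sharpens the main theorem of~\cite{FPS}.

\begin{thm}[Sharp Steiner regularity]\label{main}
Let $\E$ be a minimal cluster with the $\eps-\eps^\beta$ property. Suppose that the local $\eta$-growth condition holds, that $h$ is locally $1/2$-Dini continuous, and that
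\begin{enumerate}[(i)]
\item $\eta\beta>1$, or
\item $\eta\beta=1$ and $\Cper$ is $\frac1{1+\beta}$-Dini.
\end{enumerate}
Then $\E$ has the Steiner property. If moreover $h$ is locally $\alpha$-H\"older and $\bar\beta=\max\{\beta,\beta_\alpha\}$ satisfies $\eta\bar\beta>1$, then the arcs are ${\rm C}^{1,\gamma}$ up to the triple points, with
\begin{equation}\label{gamma}
\gamma=\min\bigg\{\frac\alpha{2-\alpha}\,,\ \frac{\eta\bar\beta-1}{2+\bar\beta-\eta\bar\beta}\bigg\}\,.
\end{equation}
\end{thm}

In the second result the $\eps-\eps^\beta$ property is no longer assumed.

\begin{defn}[Tame density]\label{tame}
We call $g$ \emph{tame} if it is locally bounded in an open set $U$ such that $\leb(\R^2\setminus U)=0$, and either $U$ is connected or all its components have infinite volume.
\end{defn}

Locally bounded densities are tame, and so are densities with isolated singularities and the Grushin density of Section~\ref{s:grushin}.

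\begin{thm}[Conditions on the densities alone]\label{main2}
Let $\E$ be a minimal cluster.
\begin{enumerate}[(a)]
\item If $g$ is locally bounded and $h$ is locally $1/2$-Dini continuous, then $\E$ has the Steiner property.
\item If $g$ is tame and $h$ is locally $\alpha$-H\"older, then $\E$ has the $\eps-\eps^{\beta_\alpha}$ property. If in addition the local $\eta$-growth condition holds with
\[
\eta>\frac{4-\alpha}{2+\alpha}\,,
\]
then $\E$ has the Steiner property, and its arcs are ${\rm C}^{1,\gamma(\eta,\beta_\alpha)}$ up to the triple points. In particular, they are ${\rm C}^{1,\frac\alpha{2-\alpha}}$ if $g$ is locally bounded.
\end{enumerate}
\end{thm}

The third result shows that one cannot do better, already for $m=1$.

\begin{thm}[Optimality]\label{main3}
Let $0<\alpha\le1$ and $1\le\eta\le2$.
\begin{enumerate}[(a)]
\item Let $1/\eta<\beta\le1$ and let $\gamma$ be as in~\eqref{gamma}. There are a tame $g$ with local $\eta$-growth, a locally $\alpha$-H\"older $h$, and an isoperimetric set with the $\eps-\eps^\beta$ property whose boundary near the origin is the graph $x_2=|x_1|^{1+\gamma}$.
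\item If $\eta\le(4-\alpha)/(2+\alpha)$, there are a tame $g$ with local $\eta$-growth, a locally $\alpha$-H\"older $h$, and an isoperimetric set with a corner.
\item Let $\omega$ be a concave modulus of continuity which is not $1/2$-Dini, with $\omega(t)\ge\sqrt t$ for $t\le1$. There is $h$, with $|h(x)-h(y)|\le C\omega(|x-y|)$ for $|x-y|\le1$, such that for $g\equiv1$ the boundary of some isoperimetric set winds infinitely many times around one of its points.
\end{enumerate}
\end{thm}

Let us compare these statements with the earlier ones. When $\eta\beta>1$ both denominators in~\eqref{gamma} are smaller than $2$, so our exponent is strictly larger than the one in~\cite{FPS} for all values of the parameters. Condition~(ii) is weaker than the one in~\cite{FPS} whenever $\beta<1$. For locally bounded $g$, Theorem~\ref{main2} doubles the exponent known for clusters and replaces $1/4$-Dini by $1/2$-Dini continuity. It also confirms, in the plane, the expectation of~\cite{BCS}. Finally, $\beta_\alpha>1/(2-\alpha)$ for $0<\alpha<1$. No larger exponent is possible in Theorem~\ref{main2}(b), since Theorem~\ref{main} would then exclude the corner of Theorem~\ref{main3}(b).

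Two questions are left open. We do not know whether tameness can be dropped from Theorem~\ref{main2}(b), nor whether the power $1/(1+\beta)$ in~(ii) is optimal.

\subsection{Plan of the paper}
Section~\ref{s:scheme} outlines the argument and its sources. Theorems~\ref{main} and~\ref{main2} are proved in Section~\ref{s:proof}. Section~\ref{s:examples} contains the examples which give Theorem~\ref{main3}, followed by an application to the Grushin plane.

\subsection{Scheme of the proof}\label{s:scheme}
We take from~\cite{FPS} the volume-fixing Lemma~\ref{fix} and the argument which excludes small islands, Lemma~\ref{island}. From these we deduce by plane topology that the boundary is a locally finite graph, before anything is known about angles. The link between absence of small loops and finiteness of the graph appears in Morgan's work~\cite{M94}.

We then compare an arc of length $\ell$ with its chord, of length $\ell(1-\theta^2)$. This is a standard step for almost minimizing curves, see for instance~\cite{DLM}. The two curves are within distance $\ell\theta$ of each other, so both the oscillation of $h$ and the displaced volume can be estimated in a thin strip rather than in a ball. A gain of this type underlies the exponent $\alpha/(2-\alpha)$ in~\cite{LY,BCS}, the exponent of~\cite{CP2}, which equals $\gamma(2,\frac1{2-\alpha})$, and the sharp form of Massari's theorem due to Schmidt and Sch\"utt~\cite{SS1,SS2}, which is related to our case $\beta=1$.

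The remaining ingredient is a cheaper way of restoring the volumes. In~\cite{CP,PS,PSc} a piece of boundary of length $L$ is translated by $\delta$, and reconnecting it costs a length of order $\delta$. We bend the boundary instead, near a point where it is touched by a ball from the appropriate side. There the first variation of length is at most of order $L\delta$, and the cost $\delta$ is replaced by $L\delta+\delta^2/L$. As in~\cite{PSc}, a rough estimate is needed first, in order to isolate a piece of boundary between two chambers only.

\section{Proof of the main results}\label{s:proof}

Throughout this section $\E$ is a minimal cluster. After some preliminaries, we describe the topology of its boundary, then the regularity of the arcs, and then the cost of changing the volumes. The last subsection collects the pieces.

\subsection{Notation and basic tools}
We set $\Sigma=\overline{\partial^*\E}$ and $u=\sum_i i\,\mathbf 1_{E_i}$. Thus $u\in BV_{\rm loc}(\R^2)$, the support of $Du$ is $\Sigma$, and we may take $u$ locally constant outside $\Sigma$. All our constructions take place in some large ball. There, $g_{\min}$ and $h_{\min}$ are positive lower bounds for $g$ and $h$, and $\omega$ is a concave modulus of continuity for $h$ with $\omega(t)\ge t$. On a convex set, the least concave majorant of the modulus of continuity is at most twice the modulus. Hence $\omega$ can be taken $1/2$-Dini, or $O(t^\alpha)$ as $t\to0$, when $h$ has the corresponding regularity. The positive constants $c,C$ may change from line to line.

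We use three standard facts. First, $\haus$-a.e.\ point of $\partial^*\E$ lies on the reduced boundary of exactly two chambers~\cite[Theorem~4.17]{AFP}. Second, an open set whose topological boundary has finite length has finite perimeter~\cite[Proposition~3.62]{AFP}. Third, by Vol'pert's theorem~\cite[Theorem~3.108]{AFP}, on almost every line of a parallel family, or circle of a concentric family, a set $F$ of finite perimeter is a finite union of intervals, whose endpoints are exactly the points of $\partial^*F$ on that curve.

\begin{defn}[Price]
A non-decreasing function $\psi:[0,\bar\eps]\to[0,+\infty)$ is a \emph{price} for $\E$ if, for some $R>0$, property~\eqref{eeb} holds for all $x\in\R^2$ and $|\eps|\le\bar\eps$ with $\psi(|\eps|)$ in place of $C|\eps|^\beta$.
\end{defn}

\begin{lem}[Volume fixing]\label{fix}
Let $\psi$ be a price. If a cluster $\E'$ agrees with $\E$ outside a Borel set $G\comp B(x,R)$ with $2|G|\le\bar\eps$, then $P(\E)\le P(\E')+\psi(2|G|)$.
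\end{lem}
\begin{proof}
The vector $\eps=|\E|-|\E'|$ has norm at most $2|G|$. Take $\F$ corresponding to $x$ and $\eps$. The cluster equal to $\E'$ in $B(x,R)$ and to $\F$ elsewhere has volume $|\E|$ and perimeter $P(\E')+P(\F)-P(\E)$. By minimality, this number is at least $P(\E)$.
\end{proof}

In the next two subsections, $\Omega$ is an open set and we assume that
\begin{equation}\label{H}
\begin{gathered}
\text{the local $\eta$-growth condition holds in $\Omega$,}\\
\text{and $\E$ has a price with $\psi(t)=o(t^{1/\eta})$ as $t\to0$.}
\end{gathered}
\end{equation}
All the statements there are local. We fix a closed ball $D\subseteq\Omega$, and we call a ball \emph{small} if it is centered in $D$ and its radius is below a threshold, which depends on $D$ and on the data and may be decreased finitely many times.

\subsection{Finitely many junction points}

\begin{lem}[Absence of islands]\label{island}
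Let $F\subseteq E_i$, with $0\le i\le m$, be a set of finite perimeter contained in a small ball. If $\haus(\partial^*F\setminus\partial^*\E)=0$, then $F$ is negligible.
\end{lem}
\begin{proof}
Suppose that $|F|>0$, and let $r$ be the radius of the ball. We start with the usual proof of the boxing inequality~\cite{Gustin}. Each density point $x$ of $F$ is the center of a ball of radius $\rho\le\sqrt2\,r$, exactly half of whose area is filled by $F$. The relative isoperimetric inequality gives $\rho\le C\haus(\partial^*F\cap B(x,\rho))$. Choose disjoint balls $B(x_k,\rho_k)$ of this kind so that the balls $B(x_k,5\rho_k)$ cover almost all of $F$. As $\eta\ge1$,
\begin{equation}\label{boxing}
|F|\le C\sum\nolimits_k\rho_k^\eta\le C\,\haus(\partial^*F)^\eta\,.
\end{equation}
At $\haus$-a.e.\ point of $\partial^*F$ two chambers have density $1/2$, and one of them is $E_i$. Hence $\haus(\partial^*F\cap\partial^*E_j)\ge\haus(\partial^*F)/m$ for some $j\ne i$. Moving $F$ from $E_i$ to $E_j$ erases this part of the boundary and creates no new one. By Lemma~\ref{fix} and~\eqref{boxing} we get $c|F|^{1/\eta}\le\psi(2|F|)$. Since $|F|\le Cr^\eta$, this contradicts~\eqref{H} if $r$ is small enough.
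\end{proof}

\begin{lem}[The boundary is essentially closed]\label{closed}
We have $\haus(\Omega\cap\Sigma\setminus\partial^*\E)=0$.
\end{lem}
\begin{proof}
Let $x\in\Sigma\cap D$, and let $r$ be a small radius for which Vol'pert's theorem applies. If $\partial B(x,r)$ misses $\partial^*\E$, then almost all its points have density one for a single chamber $E_j$. As $x\in\Sigma$, for some $i\ne j$ the set $F=E_i\cap B(x,r)$ has positive measure, and this contradicts Lemma~\ref{island}. So almost every small circle around $x$ meets $\partial^*\E$, and $\haus(\partial^*\E\cap B(x,r))\ge r$ for all small $r$. On the other hand, $\partial^*\E$ has one-dimensional density zero at $\haus$-a.e.\ point of its complement~\cite[Section~2.9]{AFP}.
\end{proof}

\begin{prop}[The boundary is a graph]\label{graph}
Near each $x\in\Sigma\cap\Omega$, the set $\Sigma$ consists of finitely many, and at least two, simple rectifiable arcs which start at $x$ and are otherwise disjoint.
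\end{prop}
\begin{proof}
By Lemma~\ref{closed}, $\Sigma$ has locally finite length in $\Omega$. We can then choose a small ball $B$ centered at $x$ such that $\Sigma\cap\partial B$ is finite. Put $K=\Sigma\cap\overline B$.

\step{I}{Every component of $\overline B\setminus K$ meets $\partial B$.}
A component which does not meet $\partial B$ is an open set, lies in one chamber, and has boundary contained in $K$. Lemmas~\ref{island} and~\ref{closed} exclude this.

\step{II}{A finite forest $T\subseteq K$.}
Let $K_1,\dots,K_n$ be the components of $K$ which meet $\partial B$. Each $K_j$ is a continuum of finite length, hence it is arcwise connected~\cite[Theorem~4.4.7]{AT}. Start from one point of $K_j\cap\partial B$. Join the other points of $K_j\cap\partial B$ to it, one at a time, by simple arcs in $K_j$, and stop each arc when it first hits the set already built. This produces a finite tree $T_j\subseteq K_j$, possibly a single point, which contains $K_j\cap\partial B$ and has all its leaves on $\partial B$. Let $T=\bigcup_jT_j$.

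\step{III}{The equality $\Sigma\cap B=T\cap B$.}
It is enough to show that $u$ is a.e.\ constant on each component $V$ of $\overline B\setminus T$. If it is not, Step~I provides $p,p'\in(V\cap\partial B)\setminus K$ with $u(p)\ne u(p')$. Then $K$ separates $p$ from $p'$ in $\overline B$. A closed set which separates two points of the plane has a component which separates them~\cite[Theorem~V.14.3]{Newman}. We apply this to the union of $K$ with the outward radial half-lines starting at $K\cap\partial B$, and we find a component of $K$ which separates $p$ from $p'$ in $\overline B$. This component meets both arcs of $\partial B\setminus\{p,p'\}$. So it is one of the $K_j$, and $T_j$ contains a path joining the two arcs. Such a path meets every path from $p$ to $p'$ in $\overline B$. This is impossible, because $V$ is path connected and disjoint from $T$.

Since $x$ is not a leaf of $T$, the statement follows.
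\end{proof}

We call $x$ a \emph{junction} if at least three arcs start at $x$. Junctions are locally finite in $\Omega$. A \emph{free arc} is a simple compact arc in $\Sigma\cap\Omega$ which contains no junction, except possibly its endpoints.

\subsection{Regularity of the arcs}
The next lemma allows us to replace a piece of $\Sigma$ without checking whether the new piece crosses the rest of the boundary.

\begin{lem}[Replacement]\label{replace}
Let $\sigma\subseteq\Sigma$ be a compact subset of a small ball, and let $H$ be its convex hull. Suppose that $A=\sigma\cap\overline{\Sigma\setminus\sigma}$ is finite, and let $S\subseteq H$ be a connected finite union of closed segments containing $A$. Then
\[
\int_\sigma h\,d\haus\le\int_Sh\,d\haus+\psi(2|H|)\,.
\]
\end{lem}
\begin{proof}
Let $\mu$ be the restriction to $\sigma$ of the divergence-free measure $(Du)^\perp$. Near any point outside $A$, either $\mu=0$ or $\mu=(Du)^\perp$, so $\dive\mu$ is supported in $A$. A test function $\varphi$ which vanishes on $A$ can be cut off in smaller and smaller neighborhoods of $A$ while keeping its gradient bounded. Since $\mu$ has no atoms, this gives $\int\nabla\varphi\cdot d\mu=0$. Hence $\dive\mu=\sum_{a\in A}n_a\delta_a$ for some real numbers $n_a$, whose sum is zero because $\mu$ has compact support.

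A linear combination of the tangent measures of polygonal paths in $S$ joining the points of $A$ gives a vector measure $\mu'$ on $S$ with the same divergence. Therefore $\mu'-\mu=(Dw)^\perp$ for some $w\in BV_{\rm loc}(\R^2)$. As $\R^2\setminus H$ is connected, we may take $w=0$ there. The function $u+w$ is locally constant outside the closed set $\Sigma'=\overline{\Sigma\setminus\sigma}\cup S$, which has finite length near $H$. So the sets $E_i'=\{u+w=i\}$, $1\le i\le m$, form a cluster which agrees with $\E$ outside $H$ and satisfies $\partial^*\E'\subseteq\Sigma'$. By Lemma~\ref{closed}, $P(\E')\le P(\E)-\int_\sigma h+\int_Sh$, and Lemma~\ref{fix} concludes.
\end{proof}

For a free arc $\sigma$ with length $\ell$ and endpoints $a,b$, we define $\theta=\theta(\sigma)\in[0,1]$ by
\[
|a-b|=\ell(1-\theta^2)\,.
\]

\begin{lem}[Chord inequality]\label{chord}
If a free arc $\sigma$ meets $D$, has small length $\ell$, and $\theta=\theta(\sigma)>0$, then
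\begin{equation}\label{key}
h_{\min}\,\theta^2\le\omega(\ell\theta)+\frac1\ell\,\psi\big(C\ell^\eta\theta^{\eta-1}\big)\,.
\end{equation}
In particular, $\theta(\sigma)\to0$ uniformly as $\ell\to0$.
\end{lem}
\begin{proof}
Let $S$ be the segment $ab$ and $\pi$ the nearest point projection on $S$. For $x\in\sigma$ put $w=|x-\pi(x)|$. Then $|x-a|^2\ge w^2+|\pi(x)-a|^2$, and the same holds with $b$. By Minkowski's inequality,
\[
\ell\ge|x-a|+|x-b|\ge\sqrt{4w^2+|a-b|^2}\,,
\]
so that $w\le\ell\theta$. The convex hull $H$ of $\sigma$ thus lies within distance $\ell\theta$ from $S$. It is covered by at most $2/\theta$ balls of radius $2\ell\theta$, hence $|H|\le C\ell^\eta\theta^{\eta-1}$.

The map $\pi$ is $1$-Lipschitz and $\pi(\sigma)=S$, so $\int_\sigma(h\circ\pi-h_{\min})\ge\int_S(h-h_{\min})$. Consequently
\[
\int_\sigma h\,d\haus\ge\int_\sigma h\circ\pi\,d\haus-\ell\omega(\ell\theta)\ge\int_Sh\,d\haus+h_{\min}\ell\theta^2-\ell\omega(\ell\theta)\,.
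\]
Since $\sigma\cap\overline{\Sigma\setminus\sigma}\subseteq\{a,b\}$, Lemma~\ref{replace} gives~\eqref{key}. The last claim follows from~\eqref{H}.
\end{proof}

\begin{prop}[From chords to the Steiner property]\label{campanato}
Suppose that $\theta(\sigma)\le\Theta(\ell)$ for all free arcs $\sigma\subseteq D$ of small length $\ell$, where $\Theta$ is a Dini function. Then the Steiner property holds in the interior of $D$. If $\Theta(\ell)=C\ell^\gamma$ with $0<\gamma\le1$, the arcs are ${\rm C}^{1,\gamma}$ up to the junctions.
\end{prop}
\begin{proof}
The first part is Campanato's argument. Let $\xi$ parametrize a short free arc by arc length, and let $\xi'_I$ be the mean of $\xi'$ on an interval $I$ of length $\ell$. Then
\[
\frac1\ell\int_I|\xi'-\xi'_I|^2=1-|\xi'_I|^2\le2\Theta(\ell)^2\,,
\]
so $|\xi'_J-\xi'_I|\le2\Theta(\ell)$ if $J$ is a half of $I$. Let $s<t$ be differentiability points of $\xi$. Halving $[s,t]$ repeatedly towards each of its endpoints, we obtain
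\[
|\xi'(t)-\xi'(s)|\le4\sum_{k\ge0}\Theta\big(2^{-k}(t-s)\big)\,.
\]
Thus $\xi$ is ${\rm C}^1$, or ${\rm C}^{1,\gamma}$, up to the endpoints.

Suppose now that two arcs leave a junction $x$ with unit tangents $\tau_1,\tau_2$ forming an angle in $[0,2\pi/3)$. Then $|\tau_1+\tau_2|>1$. Moving $y$ from $0$ in the direction of $\tau_1+\tau_2$, we see that the minimum of $|y|+|y-\tau_1|+|y-\tau_2|$ is $2-c$ for some $c>0$. Let $\sigma$ be the union of the initial pieces of length $r$ of the two arcs. They end at points $a_k=x+r\tau_k+o(r)$. The segments from $x,a_1,a_2$ to the point minimizing the sum of the three distances form a set $S$, which lies in the convex hull of $\sigma$ and has length at most $(2-c)r+o(r)$. Lemma~\ref{replace} and~\eqref{H} give $2rh(x)\le(2-c)rh(x)+o(r)$, which is false for small $r$. So any two arcs at $x$ form an angle of at least $2\pi/3$. Hence there are exactly three arcs, and the angles are equal.
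\end{proof}

\subsection{The price of volume}
In this subsection $\Omega$ is either $\R^2$ or, when $g$ is tame, the set $U$ of Definition~\ref{tame}. Call $i\neq j$ \emph{adjacent} if $\haus(\partial^*E_i\cap\partial^*E_j\cap\Omega)>0$. The resulting graph on $\{0,\dots,m\}$ is connected. Otherwise, the union of the chambers in a component of the graph not containing $0$ would have no perimeter in $\Omega$, so it would be essentially a union of components of $\Omega$. This is impossible, since it has positive and finite volume and its complement is not negligible.

We fix a spanning tree, with edges $\{i_k,j_k\}$ for $1\le k\le m$. If $\mathbf e_1,\dots,\mathbf e_m$ is the standard basis of $\R^m$ and $\mathbf e_0=0$, the vectors $\mathbf b_k=\mathbf e_{i_k}-\mathbf e_{j_k}$ form a basis too. We choose $2m$ distinct points
\[
x_k,\,x_k'\in\partial^*E_{i_k}\cap\partial^*E_{j_k}\cap\Omega\,,
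\]
and we can take them outside any given $\haus$-null set. If $R$ is small, any closed ball of radius $R$ meets at most one of the closed balls of radius $R$ centered at these points. To find a price it is then enough to change the volumes working inside $\bigcup_kB(x_k,R)$, because the same construction applies to the points $x_k'$.

For locally bounded $g$, the next lemma is contained in~\cite{PSc}.

\begin{lem}[A rough price]\label{rough}
If $g$ is tame, then $\E$ has a price with $\psi(t)=o(\sqrt t)$. Hence~\eqref{H} holds with $\Omega=U$ and $\eta=2$.
\end{lem}
\begin{proof}
We take points $x_k$ at which $\partial^*\E$ has one-dimensional density $1$, and we call $\nu_k$ the outer normal to $E_{i_k}$ at $x_k$. Fix $0<\tau<1/2$. For small $r$ and $t\in[-\tau,\tau]^m$, consider the bi-Lipschitz map
\[
\Phi_t(y)=y+\sum\nolimits_kt_k\,(r-|y-x_k|)_+\,\nu_k\,.
\]
Then $P(\Phi_t(\E))\le P(\E)+C(\tau+\omega(r))r$, where $C$ does not depend on $\tau$.

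In $B(x_k,r)$, the sets $E_{i_k}$ and $E_{j_k}$ differ from the half-ball $H_k=B(x_k,r)\cap\{(y-x_k)\cdot\nu_k<0\}$ and from the opposite half-ball by sets of area $o(r^2)$. Since $g$ is bounded near $x_k$,
\[
|\Phi_t(\E)|-|\E|=\sum\nolimits_kf_k(t_k)\,\mathbf b_k+o(r^2)\,,\qquad f_k(t_k)=|\Phi_t(H_k)|-|H_k|\,,
\]
uniformly in $t$. The left side is continuous in $t$, and $\pm f_k(\pm\tau)\ge g_{\min}\tau r^2$. We apply the Poincar\'e--Miranda theorem in the basis $\{\mathbf b_k\}$. If $r$ is small in terms of $\tau$, the left side takes every value $\eps$ with $|\eps|\le c\tau r^2$, where $c$ does not depend on $\tau$. Choosing $r=\sqrt{|\eps|/(c\tau)}$, every sufficiently small $\eps$ is obtained at cost at most $C\sqrt{\tau|\eps|}$. Since $\tau$ is arbitrary, the lemma follows.
\end{proof}

\begin{lem}[Bending at a touching point]\label{bend}
Assume~\eqref{H}, and let $\bar x\in\Omega\cap\partial^*E_i\cap\partial^*E_j$, with $i\ne j$, not be a junction. Suppose that, near $\bar x$, either $g$ is bounded or $\Sigma$ is a ${\rm C}^1$ arc. For every neighborhood $V$ of $\bar x$ there are $C_0,L_0>0$ with the following property. If $v>0$ and $C_0\sqrt v\le L\le L_0$, then a volume $v$ can be moved from $E_j$ to $E_i$ inside $V$, leaving the other chambers unchanged, and increasing the perimeter by at most
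\[
C_0\bigg(L\,\omega\Big(\frac vL\Big)+\frac{v^2}{L^3}\bigg)\,.
\]
\end{lem}
\begin{proof}
We first build the deformation, and then we estimate its effects.

\step{I}{The deformation.}
By Proposition~\ref{graph} and the Schoenflies theorem, we can shrink $V$ so that it is open and contained in $\Omega$, it contains no junction, and $V\setminus\Sigma$ has two components. One of them lies in $E_i$ and the other in $E_j$. We also arrange that the assumption on $g$ or $\Sigma$ holds in all of $V$. Take a point $z$ of the first component, very close to $\bar x$, and let $\rho=\dist(z,\Sigma)$. The ball $B(z,\rho)$ lies in $E_i$ and touches $\Sigma$ at a point of $V$. We choose coordinates so that this point is $0$ and $z=(0,-\rho)$. Let $\xi=(\xi_1,\xi_2)$ parametrize $\Sigma$ near $0$ by arc length, with $\xi(0)=0$. From $|\xi(s)-z|\ge\rho$ and $|\xi(s)|\le|s|$ we get
\begin{equation}\label{touch}
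\xi_2(s)\ge-\frac{s^2}{2\rho}\,.
\end{equation}
By Lemma~\ref{chord}, $|\xi(s)-\xi(s')|\ge\frac34|s-s'|$ for $s,s'$ near $0$. So, for small $L$, the square $Q=(-2L,2L)^2\comp V$ satisfies $\Sigma\cap Q\subseteq\xi([-4L,4L])$.

Let $\zeta(s)=1-|s|/L$. Define $\varphi(\xi(s))=\zeta(s)$ for $|s|\le L$, and $\varphi=0$ on the rest of $\Sigma$ and outside $Q$. This function is $2/L$-Lipschitz, and we extend it to $\varphi:\R^2\to[0,1]$ with the same constant. For $0\le t\le L/4$, the map $\Phi_t(x)=x+(0,t\varphi(x))$ is bi-Lipschitz, equals the identity outside $Q$, and is increasing on each vertical line.

\step{II}{The change of perimeter.}
The only part of $\Sigma$ which moves is $\xi([-L,L])$, and it becomes the curve $\xi^t=\xi+(0,t\zeta)$. We have
\[
\big||(\xi^t)'|-1\big|\le\frac tL\,,\qquad|(\xi^t)'|-1\le t\zeta'\xi_2'+\frac{t^2}{2L^2}\,,
\]
the second by $\sqrt{1+a}\le1+a/2$. Concavity gives $\omega(L)\,t/L\le\omega(t)$, and so
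\[
h(\xi^t)|(\xi^t)'|-h(\xi)\le2\omega(t)+h(\xi)\big(|(\xi^t)'|-1\big)\le3\omega(t)+h(0)\big(|(\xi^t)'|-1\big)\,.
\]
By~\eqref{touch}, $\int_{-L}^L\zeta'\xi_2'\,ds=-(\xi_2(L)+\xi_2(-L))/L\le L/\rho$. Recalling that $t\le\omega(t)$, we obtain
\begin{equation}\label{cost}
P(\Phi_t(\E))-P(\E)\le6L\omega(t)+h(0)\bigg(\frac{Lt}\rho+\frac{t^2}L\bigg)\le C\bigg(L\omega(t)+\frac{t^2}L\bigg)\,.
\end{equation}

\step{III}{The change of volume.}
By Lemma~\ref{chord}, $|\xi(4L)-\xi(-4L)|=8L-o(L)$ as $L\to0$. Since $|\xi(\pm4L)|\le4L$, the parallelogram law gives $\xi(4L)+\xi(-4L)=o(L)$. Together with~\eqref{touch} this yields $\xi_2(\pm4L)=o(L)$, and so
\begin{equation}\label{horizontal}
|\xi_1(4L)-\xi_1(-4L)|=8L-o(L)\,.
\end{equation}
Let $N(y)$ be the number of $s\in[-4L,4L]$ with $\xi_1(s)=y$. We have $\int N\,dy\le8L$, while $N\ge1$ on an interval of length $8L-o(L)$. Hence $\int_{\{N\ge2\}}N\,dy=o(L)$. Moreover, by~\eqref{horizontal} the interval $\xi_1([-L/2,L/2])$ has length $L-o(L)$.

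Consider a vertical line $\{x_1=y\}$ which meets $\xi([-L,L])$; on the other vertical lines $E_i$ does not change. Suppose that $N(y)=1$. The part of the line in $Q$ below the crossing point lies in $E_i$, because it contains $(y,-3L/2)$, which belongs to $B(z,\rho)$ for small $L$. By Lemma~\ref{closed} and Vol'pert's theorem, for a.e.\ such $y$ the part above lies in $E_j$. So on this line $E_i$ gains a segment, whose length is at least $t/2$ if $y\in\xi_1([-L/2,L/2])$. If instead $N(y)\ge2$, then $E_i$ loses a length at most $N(y)t$. If $g$ is bounded in $V$, it follows that
\[
|\Phi_t(E_i)|-|E_i|\ge\frac t2\,g_{\min}\big(L-o(L)\big)-t\,o(L)\sup_Vg\ge\frac{g_{\min}}4\,Lt
\]
for all $t\le L/4$, provided that $L\le L_0$ with $L_0$ small. If $\Sigma$ is ${\rm C}^1$ in $V$, then $\xi'(0)$ is horizontal by~\eqref{touch}. In this case $N\le1$ for small $L$, nothing is lost, and the same lower bound holds.

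Put $\delta=4v/(g_{\min}L)$, which is at most $L/4$ if $C_0$ is large. By continuity, there is $t\le\delta$ with $|\Phi_t(E_i)|=|E_i|+v$. The claim follows from~\eqref{cost} and the concavity of $\omega$.
\end{proof}

\begin{prop}[The sharp price]\label{price}
Suppose that $g$ is tame, or that~\eqref{H} holds with $\Omega=\R^2$ and $\E$ has the Steiner property. Then there are $C_1,L_0>0$ such that
\begin{equation}\label{psistar}
\psi_*(v)=C_1\min\bigg\{L\,\omega\Big(\frac vL\Big)+\frac{v^2}{L^3}\ :\ C_1\sqrt v\le L\le L_0\bigg\}\,,
\end{equation}
defined for small $v>0$ and extended by $\psi_*(0)=0$, is a price for $\E$. If $h$ is locally $\alpha$-H\"older, then $\E$ has the $\eps-\eps^{\beta_\alpha}$ property.
\end{prop}
\begin{proof}
In the tame case, \eqref{H} holds in $U$ by Lemma~\ref{rough}. So in both cases we can choose points $x_k,x_k'$ which are not junctions, and Lemma~\ref{bend} applies at each of them in both directions. Write $\eps=\sum_kv_k\mathbf b_k$, so that $|v_k|\le C|\eps|$. Near $x_k$ we move the volume $|v_k|$ between $E_{i_k}$ and $E_{j_k}$, in the direction given by the sign of $v_k$, using the value of $L$ which is optimal in~\eqref{psistar} for $v=|\eps|$. If $C_1$ is large, this is allowed and costs at most $\psi_*(|\eps|)$ in total. The function $\psi_*$ is clearly non-decreasing.

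If $\omega(t)\le Ct^\alpha$ for small $t$, the choice $L=C_1v^{\frac{2-\alpha}{4-\alpha}}$ makes both terms in~\eqref{psistar} at most $Cv^{\beta_\alpha}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\kappa(t)=\Cper[t]+t$. Then $\psi(t)=\kappa(t)t^\beta$ is a price, and in both cases~(i) and~(ii) assumption~\eqref{H} holds with $\Omega=\R^2$. Fix a closed ball $D$, and take a short free arc in $D$ with $\theta>0$. One of the two terms on the right of~\eqref{key} is at least half of the left side. Hence
\begin{equation}\label{alternative}
\theta^2\le C\omega(\ell\theta)\qquad\text{or}\qquad\theta^{2+\beta-\eta\beta}\le C\kappa(C\ell)\,\ell^{\eta\beta-1}\,.
\end{equation}
In either case $\theta\le\Theta(\ell)$, where
\[
\Theta(\ell)=C\sqrt{\omega(\ell)}+C\big(\kappa(C\ell)\,\ell^{\eta\beta-1}\big)^{\frac1{2+\beta-\eta\beta}}\,.
\]
This function is Dini under~(i). It is Dini under~(ii) as well, because then $2+\beta-\eta\beta=1+\beta$. Proposition~\ref{campanato} gives the Steiner property.

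Let now $h$ be locally $\alpha$-H\"older and $\eta\bar\beta>1$. By Proposition~\ref{price}, $\E$ has the $\eps-\eps^{\bar\beta}$ property. So~\eqref{alternative} holds with $\bar\beta$ in place of $\beta$ and with a bounded $\kappa$. The first alternative gives $\theta\le C\ell^{\alpha/(2-\alpha)}$ and the second gives $\theta\le C\ell^{\gamma(\eta,\bar\beta)}$. We conclude by Proposition~\ref{campanato} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Part~(b) follows from Proposition~\ref{price} and Theorem~\ref{main} with $\beta=\beta_\alpha$, since $\gamma(\eta,\beta_\alpha)\le\gamma(2,\beta_\alpha)=\alpha/(2-\alpha)$.

For~(a) we use the price $\psi_*$. Taking $L=\Lambda\sqrt v$ in~\eqref{psistar}, with $\Lambda$ arbitrarily large, we see that $\psi_*(v)=o(\sqrt v)$. So~\eqref{H} holds for $\psi_*$, with $\Omega=\R^2$ and $\eta=2$. We estimate the last term of~\eqref{key} by taking $L=\Lambda\ell$ in~\eqref{psistar}. This is admissible if $\Lambda$ is large and $\ell\le L_0/\Lambda$, and it gives
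\[
h_{\min}\,\theta^2\le\omega(\ell\theta)+C\Lambda\,\omega(\ell\theta)+\frac C{\Lambda^3}\,\theta^2\,,
\]
with $C$ independent of $\Lambda$. We fix $\Lambda$ so large that the last term can be absorbed on the left. Then $\theta\le C\sqrt{\omega(\ell)}$, and Proposition~\ref{campanato} applies.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{Power-like boundaries and corners}
In these examples $E$ is convex, and $g$ is large inside $E$ and small outside. Cutting off the tip of $E$ saves some perimeter, but the lost volume has to be recovered outside $E$, where $h$ grows quickly. We estimate the two effects separately.

\begin{lem}[Cost of leaving a convex set]\label{outer}
Let $E$ be a bounded, open, convex set and $d=\dist(\cdot,E)$. Let $h\ge1$ be continuous, with $h=1+d^\alpha$ outside $E$. There is $c>0$ such that every set $F$ of finite area with $P(F)\le P(E)$ satisfies
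\[
P(F)\ge P(F\cap E)+c\,\leb(F\setminus E)^{\beta_\alpha}\,.
\]
\end{lem}
\begin{proof}
Put $\Gamma=\partial^*F\cap\{d>0\}$, $n=|\nu_F\cdot\nabla d|$, and
\[
f(s)=\haus(F\cap\{d=s\})\,,\qquad Z=\int_\Gamma(1-n+d^\alpha)\,d\haus\,.
\]
In $\{d>s\}$ the unit field $\nabla d$ is Lipschitz and has non-negative divergence. The divergence theorem on $F\cap\{d>s\}$ gives, for a.e.\ $s>0$,
\begin{equation}\label{slice}
f(s)\le\int_{\Gamma\cap\{d>s\}}n\,d\haus\,.
\end{equation}
For a.e.\ $s$ we also have $P(F\cap\{d<s\})=\int_{\partial^*F\cap\{d<s\}}h\,d\haus+(1+s^\alpha)f(s)$. Letting $s\to0$, lower semicontinuity and~\eqref{slice} give $P(F\cap E)\le P(F)-Z$. It remains to prove that $\leb(F\setminus E)=\int_0^\infty f\le CZ^{1/\beta_\alpha}$. The area of $F$ is bounded in terms of $P(E)$ by the isoperimetric inequality, so we may assume that $Z$ is small. If $Z=0$ then $f=0$ by~\eqref{slice}, so we may also assume $Z>0$.

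Let $\delta=Z^{2/(2+\alpha)}$. By~\eqref{slice},
\[
\int_0^\delta f\,ds\le\int_\Gamma\min\{d,\delta\}\,d\haus\le\delta^{1-\alpha}Z\,.
\]
For a.e.\ $s>\delta$, \eqref{slice} gives $f(s)\le\delta^{-\alpha}Z=Z^{\frac{2-\alpha}{2+\alpha}}<\haus(\partial E)\le\haus(\{d=s\})$. So, for a.e.\ $s>\delta$ with $f(s)>0$, the closed curve $\{d=s\}$ meets $\Gamma$. Here we use Vol'pert's theorem, after a locally bi-Lipschitz change of variables which turns these curves into circles. By the coarea formula on $\Gamma$, the set of such $s$ has measure at most
\[
\int_{\Gamma\cap\{d>\delta\}}\sqrt{1-n^2}\,d\haus\le\delta^{-\alpha/2}\int_\Gamma d^{\alpha/2}\sqrt{1-n^2}\,d\haus\le\delta^{-\alpha/2}Z=\delta\,.
\]
Altogether, $\int_0^\infty f\le2\delta^{1-\alpha}Z=2Z^{1/\beta_\alpha}$.
\end{proof}

For $0\le\gamma\le1$, let $E^\gamma$ be a bounded, open, convex set which coincides with $\{x_2>|x_1|^{1+\gamma}\}$ in $\{x_2<1\}$ and whose boundary is smooth away from the origin. Put $b=(1-\gamma)/(1+\gamma)$. In this subsection $\chi=\chi(x_2)\in[0,1]$ is a smooth function, equal to $1$ for $x_2\le1/4$ and to $0$ for $x_2\ge1/2$. The next estimate is obtained by extending the normal, as is customary for variational mean curvatures; compare~\cite{SS1}.

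\begin{lem}[Gain from cutting the tip]\label{inner}
For every set $G\subseteq E^\gamma$ of finite perimeter,
\[
\haus(\partial E^\gamma)-\haus(\partial^*G)\le C\int_{E^\gamma\setminus G}x_2^{-b}\,dx\,.
\]
\end{lem}
\begin{proof}
For $x_2>0$ let $p=(1+\gamma)x_1x_2^{-b}$ and $X_0=(p,-1)/\sqrt{1+p^2}$. This field is the outer normal on $\partial E^\gamma\cap\{0<x_2<1\}$. Since $p\,\partial_2p\le0$,
\[
\dive X_0=\frac{\partial_1p+p\,\partial_2p}{(1+p^2)^{3/2}}\le2x_2^{-b}\,.
\]
Let $N$ be a smooth field with $|N|\le1$ which equals the outer normal on $\partial E^\gamma\cap\{x_2\ge1/4\}$, and let $X=\chi X_0+(1-\chi)N$. Then $|X|\le1$, $X$ is the outer normal on $\partial E^\gamma\setminus\{0\}$, and $\dive X\le Cx_2^{-b}$ in $E^\gamma$. We apply the divergence theorem on $E^\gamma$ and on $G$, and subtract. The singularity at the origin is harmless, because cutting $X$ off in $B(0,r)$ produces an error $O(r)$.
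\end{proof}

\begin{prop}\label{power}
Let $0<\alpha\le1$.
\begin{enumerate}[(a)]
\item If $1/\beta_\alpha\le\eta\le2$ and $\gamma=\gamma(\eta,\beta_\alpha)$, then $E^\gamma$ is isoperimetric for a locally $\alpha$-H\"older $h$ and a tame $g$ with local $\eta$-growth.
\item If $\gamma=\alpha/(2-\alpha)$, then $E^\gamma$ is isoperimetric for a locally $\alpha$-H\"older $h$ and a bounded $g$, and it has the $\eps-\eps^1$ property.
\end{enumerate}
\end{prop}
\begin{proof}
Write $E=E^\gamma$ and $d=\dist(\cdot,E)$.

(a) Let $\beta=\beta_\alpha$ and $h=1+d^\alpha$. Let $g=x_2^{\eta-2}$ in $E$ and $g=g_0$ elsewhere, with a constant $0<g_0\le\inf_Ex_2^{\eta-2}$ to be chosen. Then $g$ is l.s.c.\ and locally bounded away from the origin. For $\eta>1$ the growth condition follows by integrating $|x_2|^{\eta-2}$ over squares. For $\eta=1$ we have $\gamma=0$, and it follows from the bound $g\le C/|x|$ in $E$.

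We claim that every $G\subseteq E$ of finite perimeter satisfies
\begin{equation}\label{gain}
P(E)-P(G)\le C|E\setminus G|^\beta\,,
\end{equation}
with $C$ independent of $g_0$. We may assume that $v=|E\setminus G|$ lies in $(0,1]$. Put $q=\eta+\gamma(\eta-1)$. The definition of $\gamma$ gives
\[
1+2\gamma=\beta q\,,\qquad(1+\gamma)(2-\eta-b)=(\beta-1)q\le0\,.
\]
Let $r=v^{1/q}$. The integral of $x_2^{-b}$ over $E\cap\{x_2<r^{1+\gamma}\}$ equals $Cr^{1+2\gamma}=Cv^\beta$. In the rest of $E$ we have $x_2^{-b}=x_2^{2-\eta-b}g\le v^{\beta-1}g$. So~\eqref{gain} follows from Lemma~\ref{inner}.

Let now $|F|=|E|$ and $P(F)\le P(E)$. Then $F$ has finite area, and $v=|E\setminus F|=g_0\leb(F\setminus E)$. By Lemma~\ref{outer} and~\eqref{gain},
\[
P(F)\ge P(E)+(c\,g_0^{-\beta}-C)\,v^\beta\,.
\]
If $g_0$ is small this forces $v=0$, that is, $F=E$ up to a null set.

(b) Now $b=1-\alpha$. The function $k=\chi(x_2)(x_2-|x_1|^{1+\gamma})_+^\alpha$ is $\alpha$-H\"older, vanishes outside $E$, and satisfies $\partial_2k\ge\alpha x_2^{-b}-C$ in $E$. For $G\subseteq E$, integration along vertical lines gives $\int_{E\setminus G}\partial_2k=-\int_G\partial_2k\le\int_{\partial^*G}k\,d\haus$. By Lemma~\ref{inner}, there is $K>0$ such that
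\[
\haus(\partial E)\le\int_{\partial^*G}(1+Kk)\,d\haus+C\leb(E\setminus G)\,.
\]
Take $h=1+Kk+d$, with $g=1$ in $E$ and $g=g_0\le1$ elsewhere. The last inequality is then~\eqref{gain} with $\beta=1$. Lemma~\ref{outer} applies with exponent $1$, and minimality for small $g_0$ follows as before. In $\{x_2>1/2\}$ the boundary of $E$ is smooth and $h$ is Lipschitz. Normal variations near two distinct boundary points in this region give the $\eps-\eps^1$ property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}(a) and~(b)]
If the minimum in~\eqref{gamma} is $\alpha/(2-\alpha)$, then~(a) follows from Proposition~\ref{power}(b). Otherwise, choose $\alpha'\in[\alpha,1]$ with $\beta_{\alpha'}=\bar\beta$, and apply Proposition~\ref{power}(a) with $\alpha'$. The resulting $h$ is locally $\alpha$-H\"older, and the set has the $\eps-\eps^{\bar\beta}$ property by Theorem~\ref{main2}(b), hence also the $\eps-\eps^\beta$ property.

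For~(b), apply Proposition~\ref{power}(a) with growth exponent $1/\beta_\alpha$, which gives $\gamma=0$. This growth condition implies those with smaller exponents.
\end{proof}

\subsection{A spiral}

\begin{proof}[Proof of Theorem~\ref{main3}(c)]
Replacing $\omega$ by $\min\{\omega,1\}$, we may assume that $\omega\le1$. Put
\[
q(r)=\sqrt{\omega(r^2)}\,,\qquad e(r)=r\,\omega(r^2)\,,\qquad\phi(r)=\int_r^1\frac{q(s)}s\,ds\,.
\]
Then $q$ is non-decreasing, $q(r)/r$ is non-increasing, and $\phi(r)\to+\infty$ as $r\to0$. Moreover $e(2r)\le8e(r)$ and $e(r)\le r$, so that $e(r+r')\le8e(r)+8r'$.

We identify $\R^2$ with $\mathbb C$. The map $\Phi(z)=z\exp(i\phi(|z|))$ is bi-Lipschitz, and it is locally ${\rm C}^{1,1}$ away from $0$. Let $E'$ be a smooth, bounded, open, convex set whose boundary contains $[-1,1]$. We put $E=\Phi(E')$, so that $\partial E$ winds infinitely many times around $0$. Let $\Gamma=\Phi([-r_0,r_0])$ with $r_0$ small, let $\xi$ parametrize $\Gamma$ by arc length, and let $d=\dist(\cdot,\Gamma)$.

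\step{I}{A subarc of $\Gamma$ with length $\ell$ and chord length $\lambda$ satisfies $\ell\le\lambda+Ce(\lambda)$.}
Let the subarc be $\Phi(J)$, where the interval $J$ has length $\Delta\le\ell$, and let $R=\max_J|r|$. On the real axis, the derivative of $\Phi$ has modulus in $[1,\sqrt2]$ and argument $\vartheta(r)=\phi(|r|)-\arctan q(|r|)$. The monotonicity properties of $q$ give $|\vartheta(r)-\vartheta(R)|\le2q(R)\log(R/|r|)$ on $J$. Projecting on the direction $\vartheta(R)$, we find
\[
\ell-\lambda\le\int_J|\vartheta(r)-\vartheta(R)|^2\,dr\le4q(R)^2\int_J\log^2\frac R{|r|}\,dr\,.
\]
If $\Delta\ge R/2$, the last integral is at most $C\Delta$, and $q(R)\le2q(\Delta)$. If $\Delta<R/2$, it is at most $4\Delta^3/R^2$, and $q(R)\le Rq(\Delta)/\Delta$. In both cases $\ell-\lambda\le Ce(\Delta)\le Ce(\ell)$. For small $r_0$ this implies $\ell\le2\lambda$, and the claim follows.

\step{II}{For large $K$, the curve $\Gamma$ is a shortest path for the weight $1+K\omega(d)$.}
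Let $y:[0,T]\to\R^2$ be a path with unit speed from $\xi(s)$ to $\xi(s')$, and write $d(t)$ for $d(y(t))$. We have to prove that
\begin{equation}\label{geodesic}
|s-s'|\le T+K\int_0^T\omega(d(t))\,dt\,.
\end{equation}
We may assume that $T\le\haus(\Gamma)\le1$, so that $d(t)\le1$. For an interval $I$ of length $\ell_I$, let $M_I$ be the set of points in its middle third at which $d<\ell_I^2$. We call $I$ \emph{far} if $M_I$ has measure less than $\ell_I/6$. In this case
\begin{equation}\label{far}
e(\ell_I)\le6\int_I\omega(d(t))\,dt\,.
\end{equation}
If $I$ is not far, we split it at a point $t_I\in M_I$ with $d(t_I)\le\frac6{\ell_I}\int_{M_I}d$. Starting from $[0,T]$ and performing $n$ rounds of splitting, we get a partition $\mathcal P_n$ whose intervals are far or have length at most $(2/3)^n$. For a.e.\ $t$, the split intervals containing $t$ are nested, and each is at most $2/3$ as long as the previous one. Also, $t\in M_I$ requires $\ell_I>\sqrt{d(t)}$. Summing a geometric series, we obtain
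\begin{equation}\label{cuts}
\sum_{I\text{ split}}d(t_I)\le18\int_0^T\sqrt{d(t)}\,dt\le18\int_0^T\omega(d(t))\,dt\,.
\end{equation}
To each endpoint $t$ of the partition we associate a point of $\Gamma$ closest to $y(t)$. The two points associated with $I=[t,t']$ are at distance at most $\ell_I+d(t)+d(t')$. Applying Step~I to each such pair and adding, we get
\[
|s-s'|\le T+C\sum_{I\in\mathcal P_n}e(\ell_I)+C\sum_{I\text{ split}}d(t_I)\,.
\]
The intervals which are not far contribute at most $\omega((2/3)^{2n})$ to the first sum. Letting $n\to\infty$, \eqref{geodesic} follows from~\eqref{far} and~\eqref{cuts}.

\step{III}{A calibration.}
Let $\varrho$ be the length distance of the weight $1+K\omega(d)$, and let $f(x)=\min_s\{s+\varrho(x,\xi(s))\}$. Then $f$ is Lipschitz, $|\nabla f|\le1+K\omega(d)$ a.e., and $f(\xi(s))=s$ by Step~II. Let $f_k$ be mollifications of $f$. Take a smooth cut-off function $\chi\in[0,1]$, equal to $1$ near $0$, whose support is compact and meets $\partial E$ only in the relative interior of $\Gamma$. Take a compactly supported Lipschitz field $N$ with $|N|\le1$ and $N=\nu_E$ on $\partial E\cap\{\chi<1\}$. Denoting by $\perp$ the rotation which maps $\xi'$ to $\nu_E$, we set
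\[
X_k=\chi\,(\nabla f_k)^\perp+(1-\chi)N\,.
\]
Since $(\nabla f_k)^\perp$ is divergence-free and uniformly bounded, $|\dive X_k|\le\Lambda$ with $\Lambda$ independent of $k$. Moreover, $|X_k|\le1+K\chi\,\omega(d)+o(1)$ uniformly. As $f_k(\xi(s))\to s$ uniformly, an integration by parts along $\Gamma$ shows that $\int_{\partial E}X_k\cdot\nu_E\,d\haus\to\haus(\partial E)$. By the divergence theorem, every set $F$ of finite area and perimeter satisfies
\begin{equation}\label{calibration}
\haus(\partial E)\le\int_{\partial^*F}\big(1+K\chi\,\omega(d)\big)\,d\haus+\Lambda\,\leb(E\Delta F)\,.
\end{equation}

\step{IV}{The density.}
Inequality~\eqref{slice} holds for every set of finite area and perimeter. Integrating it for the convex set $E'$ and for $F'=\Phi^{-1}(F)$, we get $\leb(F'\setminus E')\le\int_{\partial^*F'}\dist(\cdot,E')\,d\haus$. Bi-Lipschitz maps preserve essential boundaries. Hence, if $\leb(F)=\leb(E)$,
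\[
\leb(E\Delta F)=2\leb(F\setminus E)\le C_2\int_{\partial^*F}\dist(\cdot,E)\,d\haus
\]
for a constant $C_2$ depending only on $\Phi$. Define
\[
h=1+K\chi\,\omega(d)+C_2\Lambda\dist(\cdot,E)\,.
\]
Then $h=1$ on $\partial E$, and~\eqref{calibration} shows that $E$ is isoperimetric for $g\equiv1$. Since $\omega$ is subadditive and $\omega(t)\ge t$ on $[0,1]$, the function $h$ has the required modulus of continuity.
\end{proof}

In this example $h$ is Lipschitz near a regular part of $\partial E$, so the $\eps-\eps^1$ property holds. Thus the $1/2$-Dini assumption on $h$ is needed in Theorem~\ref{main} too, even when $\eta=2$ and $\beta=1$.

\subsection{Grushin plane}\label{s:grushin}
As recalled in~\cite[Section~3.1]{FPS}, a change of variables reduces the Grushin plane with parameter $a\ge0$ to the densities $h\equiv1$ and $g=|(1+a)x_1|^{-a/(1+a)}$. The exponent obtained there is $1/(2a+2)$.

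\begin{prop}
For these densities, minimal clusters have the Steiner property, and their arcs are ${\rm C}^{1,\frac1{2a+1}}$ up to the triple points.
\end{prop}
\begin{proof}
The density $g$ is tame, because it is locally bounded in the two half-planes $\{\pm x_1>0\}$, and both have infinite volume. Integration over squares gives the growth condition with $\eta=(a+2)/(a+1)>1$. Theorem~\ref{main2}(b) applies with $\alpha=1$, and $\gamma(\eta,1)=1/(2a+1)$.
\end{proof}

\end{document}
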